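\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of the Ding--Zheng theorem]{A short proof of the Ding--Zheng theorem on equivalence relations induced by locally compact abelian Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Polish group $G$, the relation $E(G)$ identifies two elements of $G^\omega$ when they differ by a convergent sequence. Ding and Zheng showed that, for locally compact abelian Polish groups $G$ and $H$, a Borel reduction of $E(G)$ to $E(H)$ gives a continuous homomorphism between the identity components whose kernel is non-archimedean, and that the converse holds for compact connected $G$.

We give short self-contained proofs of both statements. The homomorphism is read off from the reduction at one generic point. Additive reductions, the Pre-rigid Theorem and the structure theory of locally compact abelian groups are not needed.
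\end{abstract}
\maketitle

\section{Introduction}

Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A {\it Borel reduction} of $E$ to $F$ is a Borel map $\vartheta:X\to Y$ under which two points have $F$-equivalent images exactly when they are $E$-equivalent. We write $E\le_BF$ if there is such a map. Our general references are~\cite{gao,kechris}.

Ding and Zheng~\cite{DZ} attached to each Polish group $G$ the equivalence relation $E(G)$ on $G^\omega$ whose classes are the right cosets of the subgroup $c(G)$ of convergent sequences. For an abelian group, written additively, this reads
$$xE(G)y\iff x-y\in c(G).$$
We write $G_0$ for the identity component of $G$, and call $G$ {\it non-archimedean} if every neighborhood of the identity contains an open subgroup. The purpose of this article is to simplify the proofs of the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{DZlca}}]\label{main}
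Suppose $G$ and $H$ are locally compact abelian Polish groups and $E(G)\le_BE(H)$. Then some continuous homomorphism $S:G_0\to H_0$ has non-archimedean kernel.
\end{theorem}

\begin{theorem}[Rigid Theorem, {\cite[Theorem 1.2]{DZlca}}]\label{rigid}
Suppose $G$ and $H$ are abelian Polish groups, $G$ is compact and connected, and $H$ is locally compact. Then $E(G)\le_BE(H)$ iff some continuous homomorphism $S:G\to H$ has non-archimedean kernel.
\end{theorem}

The original proof of Theorem~\ref{main} starts from the Pre-rigid Theorem of~\cite{DZ} (cf.~\cite[Theorem 6.13]{DZ}). There the reduction is restricted to a product of finite sets, replaced by an additive reduction, and then converted into a continuous map that preserves convergence of certain series. In~\cite{DZlca} this map is shown to be a homomorphism by embedding $H_0$ in $\R^\omega\times\T^\omega$, mapping $\R^m$ densely into $G_0$, and proving that lifted paths are affine. Ding and Zheng later extended both theorems to many groups with two-sided invariant metrics~\cite{DZtsi}, and Zheng~\cite{Zheng} treated some disconnected groups. These extensions also go through additive reductions and a Pre-rigid Theorem.

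We work with the reduction itself. After translating a generic point to $0$, we obtain the homomorphism as a subsequential limit, in $n$, of the limits of the images of the sequences
$$g^{[n]}=(\underbrace{0,\dots,0}_{n},g,g,g,\dots).$$
All the descriptive set theory is in Lemma~\ref{generic}, and the rest consists of three short estimates. Local compactness of $G$ is not used, a generality already available from~\cite[Theorem 1.6]{DZtsi}. Thus it is the proof that is new here, not the statements.

Several ingredients have earlier sources. The first part of the proof of Lemma~\ref{generic} is a form of Hjorth's orbit continuity lemma (see~\cite{hjorth} and~\cite[Lemma 2.5]{LP}). Obtaining $S$ as a limit over distant coordinates, and testing its kernel on long sums of small elements, are ideas of Ding and Zheng~\cite{DZ,DZlca,DZtsi}. Repeating an additivity defect many times is the classical way to see that maps preserving convergence of series are additive near $0$ (see~\cite{rado,wildenberg,drewnowski}); a no-small-subgroups condition is also central in~\cite{DZtsi}. For the converse in Theorem~\ref{rigid} we keep the plan of~\cite[Theorem 6.5]{DZ} and~\cite[Lemma 2.9]{DZtsi}, and use compactness to carry it out directly.

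Besides the Baire category theorem, we use the following textbook facts.
\begin{enumerate}
\item[(a)] A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set (cf.~\cite[Theorem 8.38]{kechris}).
\item[(b)] An abelian Polish group has a compatible invariant metric, and any such metric is complete (cf.~\cite[\S\S 2.1--2.2]{gao}).
\item[(c)] The continuous characters of a locally compact abelian group separate its points (cf.~\cite[(22.17)]{HR}).
\item[(d)] A compact connected abelian group $K$ has torsion-free dual $\widehat K$, and is topologically isomorphic to the dual of the discrete group $\widehat K$ (cf.~\cite[(24.8), (24.25)]{HR}).
\end{enumerate}
Fact (d) is needed only for the converse.

{\bf Notation convention:} All groups other than the circle $\T$ and dual groups are written additively. On each abelian Polish group $G$ we fix a metric $d$ as in (b) and put $|g|=d(g,0)$. The group $G^\omega$ carries the product topology, while $c(G)$ carries the topology of $\|a\|=\sup_n|a(n)|$. The latter is complete and separable, so $c(G)$ is a Polish group. For $a\in c(G)$ we write $a(\infty)=\lim_na(n)$.

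Section 2 contains the Baire category argument. Theorem~\ref{main} is proved in section 3, and Theorem~\ref{rigid} in section 4.

\section{Borel reductions at a generic point}

Given an abelian Polish group $G$, fix a countable dense subgroup $D$. Let $\Gamma\subseteq c(G)$ be the countable group of eventually constant sequences with values in $D$, and put
$$\Gamma_N=\{a\in\Gamma:\forall n<N\,(a(n)=0)\}.$$
Each neighborhood of $0$ in $G^\omega$ contains $\Gamma_N$ for all large $N$, and $g^{[n]}\in\Gamma_n$ for $g\in D$.

\begin{lemma}\label{generic}
Let $G,H$ be abelian Polish groups with $E(G)\le_BE(H)$. Then there is a map $\theta:\Gamma\to c(H)$ with $\theta(0)=0$ such that:
\begin{enumerate}
\item[(1)] for $g\in D$, $\theta(g^{[n]})\to0$ coordinatewise as $n\to\infty$;
\item[(2)] for $g\in D$ and $a\in\Gamma$, $\lim_n\|\theta(a+g^{[n]})-\theta(a)-\theta(g^{[n]})\|=0$;
\item[(3)] for each $\eps>0$ there are $\delta>0$ and $N$ such that, for $a,b\in\Gamma_N$,
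$$\|a-b\|<\delta\Longrightarrow\|\theta(a)-\theta(b)\|<\eps;$$
\item[(4)] for each $\eta>0$ there are $\eps>0$, $N$ and $b\in\Gamma$ such that, for $a\in\Gamma_N$,
$$\|\theta(b+a)-\theta(b)\|<2\eps\Longrightarrow\|a\|\le\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta$ be a Borel reduction. For $(a,x)\in c(G)\times G^\omega$, put
$$F_1(a,x)=\vartheta(x+a)\in H^\omega,\qquad F_2(a,x)=\vartheta(x+a)-\vartheta(x)\in c(H).$$
Both maps are Borel; for $F_2$, note that $c(H)$ is separable and its closed balls are defined by countably many coordinate conditions. So they have continuous restrictions to a common dense $G_\delta$ set $W$. As $\Gamma$ is countable, there is $(a_0,x_0)$ with $(a_0+a,x_0+b)\in W$ for all $a,b\in\Gamma$. Define
\begin{gather*}
\theta(x)=\vartheta(x_0+a_0+x)-\vartheta(x_0+a_0)\qquad(x\in G^\omega),\\
C=\{x\in G^\omega:\forall a\in\Gamma\,((a_0+a,x_0+x)\in W)\}.
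\end{gather*}
Then $\theta(0)=0$, and $\theta(x)\in c(H)$ iff $x\in c(G)$. The set $C$ is $G_\delta$ in $G^\omega$ and contains $\Gamma$. By the choice of $W$, the map $\theta:C\to H^\omega$ is continuous, and so is the map $\alpha:(\Gamma,\|\cdot\|)\times C\to c(H)$ given by
$$\alpha(a,x)=\theta(x+a)-\theta(x)=F_2(a_0+a,x_0+x)-F_2(a_0,x_0+x).$$

Since $g^{[n]}\to0$ in $C$, we have (1), and also $\alpha(a,g^{[n]})\to\alpha(a,0)=\theta(a)$, which is (2). Since $\theta(a)-\theta(b)=\alpha(a-b,b)$, continuity of $\alpha$ at $(0,0)$ gives (3).

For (4), let $Z$ be the closure of $\{(b,\theta(b)):b\in\Gamma\}$ in the Polish space $C\times c(H)$. If $(x,y)\in Z$, then $\theta(x)=y\in c(H)$ by continuity of $\theta$ on $C$, and hence $x\in c(G)$. So $Z$ is the union of the closed sets
$$Z_m=\{(x,y)\in Z:\forall n\ge m\,(|x(n)-x(m)|\le\eta/2)\}.$$
One of them has nonempty interior in $Z$, and this interior contains a point $(b,\theta(b))$ with $b\in\Gamma$. Thus there are $N>m$ and $\eps>0$ such that $(b+a,\theta(b+a))\in Z_m$ whenever $a\in\Gamma_N$ and $\|\theta(b+a)-\theta(b)\|<2\eps$. Such an $a$ vanishes at all $n\le m$, and for $n>m$,
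$$|a(n)|\le|(b+a)(n)-(b+a)(m)|+|b(n)-b(m)|\le\eta.\qedhere$$
\end{proof}

\section{Locally compact abelian Polish groups}

We prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{lca}
Let $G,H$ be abelian Polish groups with $H$ locally compact. If $E(G)\le_BE(H)$, then some continuous homomorphism $S:G_0\to H_0$ has non-archimedean kernel.
\end{theorem}

\begin{proof}
As $G_0$ is closed, $E(G_0)$ is the restriction of $E(G)$ to $G_0^\omega$. So we may assume that $G$ is connected. Take $D$, $\Gamma$ and $\theta$ from section 2; the labels (1)--(4) refer to Lemma~\ref{generic}. Put
$$L(a)=\theta(a)(\infty),\qquad D_\delta=\{u\in D:|u|<\delta\}.$$

For each $\delta>0$, every element of $D$ is a finite sum of elements of $D_\delta$. Indeed, these sums form a subgroup whose closure is open, and hence is $G$. So every $g\in D$ differs from such a sum by an element of $D_\delta$.

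\medskip
{\it Step 1. Definition of $S$ on $D$.}
Choose $\eps>0$ so that $B=\{h\in H:|h|\le\eps\}$ is compact, and take $\delta,N$ from (3). For $g\in D$, $u\in D_\delta$ and $n\ge N$, we have $L((g+u)^{[n]})-L(g^{[n]})\in B$. So if $g$ is a sum of $k$ elements of $D_\delta$, then all $L(g^{[n]})$ with $n\ge N$ lie in the compact set $B+\dots+B$ with $k$ summands. By diagonalization, there is an infinite $I\subseteq\omega$ such that
$$S(g)=\lim_{n\in I}L(g^{[n]})$$
exists for every $g\in D$. Clearly $S(0)=0$, and (2) gives
\begin{equation}\label{limit}
\lim_{n\in I}L(a+g^{[n]})=L(a)+S(g)\qquad(a\in\Gamma,\ g\in D).
\end{equation}

\medskip
{\it Step 2. $S$ extends to a continuous homomorphism.}
Let $\eps>0$ be arbitrary, take $\delta,N$ from (3), and let $g\in D$, $u\in D_\delta$. For $N\le m_1<n_1<\dots<m_k<n_k$, consider
$$a=\sum_{i=1}^k(g+u)^{[m_i]},\qquad b=\sum_{i=1}^k\bigl(g^{[m_i]}+u^{[n_i]}\bigr).$$
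The sequence $a-b$ takes only the values $0$ and $u$, so $|L(a)-L(b)|<\eps$. Let $n_k,m_k,\dots,n_1,m_1$ tend to infinity in $I$, one at a time and in this order. By \eqref{limit},
\begin{equation}\label{defect}
\bigl|k\bigl(S(g+u)-S(g)-S(u)\bigr)\bigr|\le\eps\qquad\mbox{for all }k\ge1.
\end{equation}

Given a continuous character $\chi:H\to\T$, apply this with $\eps$ so small that ${\rm Re}\,\chi(h)>0$ for $|h|\le\eps$. The only element of $\T$ whose positive powers all have positive real part is $1$. So \eqref{defect} gives
$$\chi(S(g+u))=\chi(S(g))\,\chi(S(u))\qquad(g\in D,\ u\in D_\delta).$$
Since every element of $D$ is a sum of elements of $D_\delta$, induction shows that $\chi\circ S$ is a homomorphism on $D$. Characters separate points, so $S$ is a homomorphism on $D$.

By (3), $S$ is continuous at $0$, hence uniformly continuous. It therefore extends to a continuous homomorphism $S:G\to H$. As $G$ is connected, $S(G)\subseteq H_0$.

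\medskip
{\it Step 3. $\ker(S)$ is non-archimedean.}
Given $\eta>0$, take $\eps,N,b$ from (4), and take $\delta$ from (3) for this $\eps$. Put $\psi(a)=\theta(b+a)-\theta(b)$, and
$$A=\{a\in\Gamma_N:\|\psi(a)\|<2\eps,\ |\psi(a)(\infty)|<\eps\},\qquad K=\overline{\{a(\infty):a\in A\}}.$$
Then $0\in K$, and $K\subseteq\{g:|g|\le\eta\}$ by (4). We will show that
\begin{equation}\label{stable}
K+v\subseteq K\qquad\mbox{for all }v\in\ker(S)\mbox{ with }|v|<\delta.
\end{equation}
This suffices, since the finite sums of such $v$ form an open subgroup of $\ker(S)$, which by \eqref{stable} lies in $K$.

Fix such a $v$ and an $a\in A$. Every $u\in D$ close enough to $v$ satisfies $|u|<\delta$ and $|\psi(a)(\infty)+S(u)|<\eps$. For such a $u$, \eqref{limit} gives
$$\lim_{n\in I}|\psi(a+u^{[n]})(\infty)|=|\psi(a)(\infty)+S(u)|<\eps.$$
By (2), $\|\psi(a+u^{[n]})-\psi(a)-\theta(u^{[n]})\|\to0$. The sequences $\theta(u^{[n]})$ tend to $0$ coordinatewise by (1), and $\|\theta(u^{[n]})\|<\eps$ for large $n$ by (3). Estimating the first $m$ coordinates and the remaining ones separately, we get
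$$\limsup_n\|\psi(a+u^{[n]})\|\le\max\Bigl\{\|\psi(a)\|,\ \sup_{j\ge m}|\psi(a)(j)|+\eps\Bigr\}$$
for every $m$. Since $a\in A$, the right side is less than $2\eps$ for large $m$.

Thus $a+u^{[n]}\in A$ for large $n\in I$, and so $a(\infty)+u\in K$. Letting $u\to v$ gives $a(\infty)+v\in K$. As $K$ is the closure of the points $a(\infty)$ with $a\in A$, this proves \eqref{stable}.
\end{proof}

\section{Compact connected abelian Polish groups}

For $z\in G^\omega$, put $\Delta z(n)=z(n+1)-z(n)$. The next lemma is the familiar fact that, in a compact metric space, a sequence whose steps tend to zero has a connected set of cluster points.

\begin{lemma}\label{cluster}
Let $S:G\to H$ be a continuous homomorphism of abelian Polish groups, with $G$ compact and $\ker(S)$ non-archimedean. Then $z\in G^\omega$ converges iff $S\circ z$ converges and $\Delta z(n)\to0$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof. The cluster points of $z$ form a nonempty compact subset of one coset of $\ker(S)$, and $\ker(S)$ is totally disconnected. So if there is more than one cluster point, they split into two nonempty compact sets $K_1,K_2$ at a distance $3r>0$. The numbers $d(z(n),K_1)$ are infinitely often less than $r$ and infinitely often greater than $2r$. Their successive differences tend to $0$, so infinitely many of them lie in $[r,2r]$. This produces a cluster point outside $K_1\cup K_2$, a contradiction.
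\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The ``only if'' part is a case of Theorem~\ref{lca}. For the converse, let $S:G\to H$ be a continuous homomorphism with non-archimedean kernel. We may assume that $G$ is nontrivial. Then $G\ne\ker(S)$ by connectedness, so $K=S(G)$ is a nontrivial compact connected group.

We first find an arc in $H$. Since $\widehat K$ is nontrivial and torsion-free and $\R$ is divisible, there is a nonzero homomorphism $\lambda:\widehat K\to\R$. By duality, $t\mapsto(\chi\mapsto e^{it\lambda(\chi)})$ gives a nonzero continuous homomorphism $\R\to K$. Its kernel is discrete, so it is injective on a short interval. Hence there is a continuous injection $\gamma:[0,1]\to H$.

Let $(q_k)$ be dense in $G$, and put $f_k(g)=2^{-k}\min\{1,|g-q_k|\}$. Then $(f_k)_k$ is a continuous injection of $G$ into $[0,1]^\omega$. Enumerate $\omega\times\omega$ without repetition as $(n_j,k_j)$, $j\in\omega$, and for $x\in G^\omega$ define
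$$\rho(x)(j)=\gamma\bigl(f_{k_j}(\Delta x(n_j))\bigr).$$
For $x,y\in G^\omega$, we have
\begin{align*}
\rho(x)(j)-\rho(y)(j)\to0
&\iff\lim_j\bigl(f_{k_j}(\Delta x(n_j))-f_{k_j}(\Delta y(n_j))\bigr)=0\\
&\iff\forall k\ \lim_n\bigl(f_k(\Delta x(n))-f_k(\Delta y(n))\bigr)=0\\
&\iff\Delta(x-y)(n)\to0.
\end{align*}
The middle equivalence holds because $0\le f_k\le2^{-k}$. The other two hold because a continuous injection of a compact metric space into a metric space is uniformly continuous, as is its inverse.

Finally, define a continuous map $\tau:G^\omega\to H^\omega$ by
$$\tau(x)(2j)=S(x(j)),\qquad\tau(x)(2j+1)=S(x(j))+\rho(x)(j).$$
Then $\tau(x)-\tau(y)$ converges iff $S\circ(x-y)$ converges and $\rho(x)(j)-\rho(y)(j)\to0$. By the equivalences above and Lemma~\ref{cluster}, this happens iff $x-y$ converges. So $\tau$ reduces $E(G)$ to $E(H)$.
\end{proof}

\end{document}
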